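\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\BX}{\mathcal{B}\langle X\rangle}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Operator-Valued Cauchy Transforms]{A Short Proof of the Characterization of Operator-Valued Cauchy Transforms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy transforms of compactly supported probability measures can be recognized from their range and their behavior at infinity. Williams extended this fact to distributions over a unital C$^*$-algebra, where the difficulty is to show that the Taylor coefficients at infinity define a completely positive map. We give a short proof of his theorem. The moment matrices are exhibited as rescaled limits of the imaginary part of the given function along explicit rays of matrices, so their positivity is read off from the hypothesis. No scalar measures and no realization theory for Pick functions are used. The extension at infinity is required to commute with the adjoint, a necessary condition that the original statement leaves implicit.
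\end{abstract}
\maketitle

\section{Introduction}

A Borel probability measure $\mu$ on the real line is determined by its \textit{Cauchy transform}
$$G_\mu(z)=\int_{\mathbb{R}}\frac{d\mu(t)}{z-t},\qquad z\in\C^+ .$$
For measures of compact support, the functions that occur have a classical description.

\begin{theorem}\label{scalar}
An analytic function $g:\C^+\to\C^-$ is the Cauchy transform of a compactly supported probability measure if and only if, for small $z\in\C^-$, $g(1/z)$ is the sum of a convergent series $z+m_1z^2+m_2z^3+\cdots$ with real coefficients.
\end{theorem}

In Voiculescu's operator-valued free probability \cite{V1}, the measure is replaced by a completely positive bimodule map $\mu:\BX\to\B$, where $\B$ is a unital C$^*$-algebra. Its Cauchy transform is then a non-commutative function in the sense of Taylor \cite{Tay,V2}. Williams \cite[Theorem 3.1]{W} proved the counterpart of Theorem \ref{scalar} in this setting. His result was extended to more general completely positive maps in the appendix of \cite{AW}, and it is a basic tool in the study of monotone convolution and Loewner chains \cite{AW,Jek}.

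Our aim is a simpler proof of Williams' theorem, which appears below as Theorem \ref{main}. The map $\mu$ has to be given by the Taylor coefficients of $h(z)=g(z^{-1})$, and the problem is to prove that the matrices $[\mu(P_p^*P_q)]$ are positive. Let $P_1,\dots,P_n$ be monomials of degrees $d_1,\dots,d_n$, listed together with all of their initial segments. We write down a matrix $Z\in M_n(\B)$ with $\Im Z\geq0$ such that
\begin{equation}\label{formula}
\mu(P_p^*P_q)=\lim_{t\downarrow0}\;t^{-(d_p+d_q+1)}\,\bigl(\Im h(tZ)\bigr)_{pq}.
\end{equation}
Since $\Im h(tZ)\geq0$, positivity follows at once.

Our statement differs from the printed one in two respects. First, the normalization at infinity is assumed only on the first matrix level and only along imaginary rays. Second, we make explicit the condition $h(z^*)=h(z)^*$, which corresponds to the word ``real'' in Theorem \ref{scalar}. It is written out in \cite[Theorem 4.1]{W} but not in \cite[Theorem 3.1]{W}, which is false without it even for $\B=\C$ (Example \ref{example}). Every Cauchy transform satisfies it, so Theorem \ref{main} covers every function for which the printed conclusion holds.

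Williams evaluates $g$ along lines determined by strictly positive tridiagonal matrices with two small parameters, applies states, and appeals to the scalar theorem. This handles one monomial at a time. To reach polynomials, he translates $X$ and pads the monomials to a common degree in larger matrix algebras. The idea of isolating a monomial with a rescaled matrix of tridiagonal type is taken from his proof, but \eqref{formula} treats all degrees simultaneously and makes the other steps unnecessary. For bimodularity, which \cite{W} obtains through a Banach algebra completion and the bidual, we use the standard multiplicative domain argument of Choi \cite{Choi}.

The other close antecedent is a lemma of Pascoe and Tully-Doyle (\cite[Theorem 4.16]{PT1}, \cite[Lemma 4.1]{PT3}): a matrix monotone power series in finitely many variables has positive localizing matrices. They factor the derivative at self-adjoint points through these infinite matrices and then show that the resulting test vectors are dense. Our identity \eqref{im} is a finite-difference form of their factorization. Applying it at a non-self-adjoint point lets us use the half-plane hypothesis directly, with no passage through monotonicity or coordinates, and the explicit choice of $Z$ replaces the density argument. Their representation theorem for general free Pick functions \cite{PT2} rests on Agler model theory and is not needed here. We claim novelty only for formula \eqref{formula} and the proof that it yields.

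Section \ref{prelim} fixes notation and collects standard material, including a direct proof of the power series expansion that \cite{W} quotes from \cite{KVV}. Section \ref{proof} contains the proof of the theorem.

\section{Preliminaries}\label{prelim}

Throughout, $\B$ is a unital C$^*$-algebra, $M_n(\B)=M_n(\C)\otimes\B$, the $e_{pq}$ are scalar matrix units, and $\Im z=(z-z^*)/2i$.

\subsection{Analytic Maps Between Banach Spaces}

A map defined on an open subset of a complex Banach space, with values in another, is \textit{analytic} if it is locally bounded and G\^ateaux differentiable. We use the following facts from \cite[Chapters III and XXVI]{HP}. Analytic maps are Fr\'echet differentiable. Two analytic maps on a connected open set are equal if they agree on a nonempty open subset. If $f$ is analytic and bounded by $C$ for $\|z\|<r$, then $f=\sum_{k\geq0}f_k$ on this ball, where $f_k$ is a continuous homogeneous polynomial of degree $k$ and
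\begin{equation}\label{cauchy}
\|f_k(z)\|\leq C(\|z\|/r)^k .
\end{equation}

\subsection{Operator-Valued Distributions}

Let $\BX$ be the $*$-algebra freely generated by $\B$ and a self-adjoint symbol $X$. As a vector space it is $\bigoplus_{k\geq0}\B^{\otimes(k+1)}$, the elementary tensors being the \textit{monomials} $b_0Xb_1\cdots Xb_k$ of degree $k$. In matrix expressions $X$ stands for $1_n\otimes X$, and linear maps are applied entrywise.

The set $\Sigma_0$ consists of the unital $\B$-bimodule maps $\mu:\BX\to\B$ such that
\begin{equation}\label{CP}
[\mu(P_p^*P_q)]_{p,q=1}^n\geq0\qquad\text{for all $n$ and all }P_1,\dots,P_n\in\BX,
\end{equation}
and such that, for some $M>0$ and all monomials,
\begin{equation}\label{bound}
\|\mu(b_0Xb_1\cdots Xb_k)\|\leq M^k\|b_0\|\cdots\|b_k\| .
\end{equation}
The next result is needed only to define the Cauchy transform of an element of $\Sigma_0$ on the whole half-plane.

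\begin{theorem}[\cite{PV}]\label{GNS}
If $\mu\in\Sigma_0$, there are a C$^*$-algebra $\mathcal{A}$ containing $\B$ unitally, a conditional expectation $E:\mathcal{A}\to\B$ and a self-adjoint $a\in\mathcal{A}$ such that $\mu(P)=E(P(a))$ for all $P\in\BX$.
\end{theorem}

Bimodularity follows from the other requirements, by Choi's argument \cite{Choi}.

\begin{proposition}\label{module}
A linear map $\mu:\BX\to\B$ that satisfies \eqref{CP} and fixes $\B$ pointwise is a bimodule map.
\end{proposition}

\begin{proof}
Given $b\in\B$ and $P\in\BX$, let $A\geq0$ be the matrix \eqref{CP} of the triple $(b,1,P^*)$, and let $\xi=(1,-b,0)^T$. Then
$$A\xi=\bigl(0,\ 0,\ \mu(Pb)-\mu(P)b\bigr)^T .$$
Hence $\xi^*A\xi=0$, which forces $A\xi=0$, that is, $\mu(Pb)=\mu(P)b$. Since $A=A^*$, we also have $\mu(P^*)=\mu(P)^*$, and the left module property follows by taking adjoints.
\end{proof}

\subsection{Non-commutative Functions}

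A \textit{non-commutative function} $f$ is defined on a subset of $\bigsqcup_nM_n(\B)$ closed under direct sums, sends each point of $M_n(\B)$ in its domain into $M_n(\B)$, and satisfies
$$f(z\oplus w)=f(z)\oplus f(w),\qquad f(szs^{-1})=sf(z)s^{-1}$$
whenever $s$ is an invertible scalar matrix and the arguments lie in the domain. It is \textit{analytic} if it is so on each level. It is \textit{uniformly analytic} on the ball
$$\mathbb{B}_r=\bigsqcup_n\{z\in M_n(\B):\|z\|<r\}$$
if it is analytic and bounded there by a constant independent of $n$.

The following is the well-known Taylor--Taylor expansion \cite{Tay}, \cite[Chapter 7]{KVV}. For completeness we include a version of the usual proof by bidiagonal matrices.

\begin{proposition}\label{taylor}
Let $h$ be a uniformly analytic non-commutative function on $\mathbb{B}_r$, bounded by $C$. There is a linear map $\mu:\BX\to\B$, the \emph{coefficient map} of $h$, such that
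\begin{gather}
h(z)=h(0)+\sum_{k\geq0}\mu\bigl(z(Xz)^k\bigr)\qquad(z\in\mathbb{B}_r),\label{series}\\
\|\mu(b_0Xb_1\cdots Xb_k)\|\leq Cr^{-k-1}\|b_0\|\cdots\|b_k\| .\label{estimate}
\end{gather}
\end{proposition}

\begin{proof}
Fix $k\geq1$. The homogeneous part $h_k(z)$ is the coefficient of $t^k$ in $h(tz)$, so $h_k$ respects direct sums and all similarities. For $z_1,\dots,z_k\in M_n(\B)$, form the matrix
$$S(z_1,\dots,z_k)=\sum_{l=1}^k e_{l-1,l}\otimes z_l,$$
with blocks indexed by $0,\dots,k$, and let $T(z_1,\dots,z_k)$ be the $(0,k)$ block of $h_k(S(z_1,\dots,z_k))$. Conjugation by $\diag(\lambda,\dots,\lambda,1,\dots,1)$ shows that $T$ is homogeneous of degree one in each variable. In that variable it therefore equals its derivative at $0$, so $T$ is multilinear. Define
$$\mu(b_1X\cdots Xb_k)=T(b_1,\dots,b_k)\qquad(b_l\in\B).$$
If all $\|b_l\|=1$, then $\|S(b_1,\dots,b_k)\|=1$, so \eqref{cauchy} gives \eqref{estimate}.

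We claim that $T(z_1,\dots,z_k)=\mu(z_1X\cdots Xz_k)$ for every $n$. By multilinearity we may take $z_l=e_{p_lq_l}\otimes b_l$. The entries of $S(z_1,\dots,z_k)$ then link only the index $(l-1,p_l)$ to $(l,q_l)$, for $l=1,\dots,k$. After a permutation of the indices, this matrix and its image under $h_k$ are direct sums over the connected components of these links. A component joins block $0$ to block $k$ exactly when $q_l=p_{l+1}$ for all $l<k$. In that case it runs from $(0,p_1)$ to $(k,q_k)$, and its summand is $S(b_1,\dots,b_k)$. Thus
$$T(z_1,\dots,z_k)=e_{p_1q_1}\cdots e_{p_kq_k}\otimes T(b_1,\dots,b_k),$$
as claimed.

Finally, $h_k(A\otimes z)=A^k\otimes h_k(z)$ holds for diagonal scalar matrices $A$, hence for diagonalizable ones, hence for all $A$ by continuity. The choice $A=\sum_l e_{l-1,l}$ gives $h_k(z)=T(z,\dots,z)=\mu(z(Xz)^{k-1})$.
\end{proof}

\subsection{Cauchy Transforms of $\B$-valued Distributions}

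The half-planes $H^\pm(\B)$ consist of the matrices $b$ over $\B$, of all sizes, for which $\pm\Im b$ is positive and invertible. Each level is open and convex. Such matrices are invertible, and inversion exchanges the two half-planes because $\Im(b^{-1})=-b^{-1}(\Im b)(b^{-1})^*$. With the notation of Theorem \ref{GNS}, the \textit{Cauchy transform} of $\mu\in\Sigma_0$ is the analytic non-commutative function
$$G_\mu(b)=E\bigl((b-1_n\otimes a)^{-1}\bigr):H^+(\B)\to H^-(\B).$$
For small $\|b^{-1}\|$, the Neumann series gives
\begin{equation}\label{neumann}
G_\mu(b)=\sum_{k\geq0}\mu\bigl(b^{-1}(Xb^{-1})^k\bigr).
\end{equation}

\begin{definition}\label{regular}
A function $g$ on $H^+(\B)$ is \textit{regular at infinity} if there is a uniformly analytic non-commutative function $h$ on some ball $\mathbb{B}_r$ such that $h(z)=g(z^{-1})$ on $\mathbb{B}_r\cap H^-(\B)$ and
\begin{equation}\label{real}
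h(z^*)=h(z)^*\qquad(z\in\mathbb{B}_r).
\end{equation}
\end{definition}

By the identity theorem, $h$ is determined by $g$. Condition \eqref{real} says that $h$ still extends $g(z^{-1})$ when $g$ is defined on $H^-(\B)$ by the usual reflection $g(b^*)=g(b)^*$.

\begin{proposition}\label{converse}
If $\mu\in\Sigma_0$, then $G_\mu$ is regular at infinity, and $bG_\mu(b)\to1$ as $\|b^{-1}\|\to0$.
\end{proposition}

\begin{proof}
Write $a$ for $1_n\otimes a$. For $r\|a\|<1$, the function $h(z)=E(z(1-az)^{-1})$ has the required properties, and $bG_\mu(b)=E((1-ab^{-1})^{-1})$.
\end{proof}

\begin{example}\label{example}
Condition \eqref{real} does not follow from the others. The function $g(b)=(b+i)^{-1}$ maps $H^+(\B)$ into $H^-(\B)$, and $bg(b)=(1+ib^{-1})^{-1}\to1$ as $\|b^{-1}\|\to0$. Moreover, $g(z^{-1})=z(1+iz)^{-1}=z-iz^2+\cdots$ is uniformly analytic on $\mathbb{B}_{1/2}$. But $g=G_\mu$ would give $\mu(X)=-i$, which is not self-adjoint.
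\end{example}

\section{A Characterization of $\B$-Valued Cauchy Transforms.}\label{proof}

\begin{theorem}[Williams]\label{main}
Let $g:H^+(\B)\to H^-(\B)$ be an analytic non-commutative function that is regular at infinity. Suppose that $b_kg(b_k)\to1$ in norm for each sequence $b_k=iky$, $k=1,2,\dots$, with $y\in\B$ positive and invertible. Then $g=G_\mu$ for some $\mu\in\Sigma_0$.
\end{theorem}

In \cite{W} the limit is assumed on all levels and along all sequences tending to infinity, which include these. The substance of the theorem lies in the following lemma.

\begin{lemma}\label{key}
Let $h$ be a uniformly analytic non-commutative function on $\mathbb{B}_r$ that satisfies \eqref{real}, and suppose that $\Im h(z)\geq0$ whenever $\Im z\geq0$. Then its coefficient map $\mu$ satisfies \eqref{CP}.
\end{lemma}

\begin{proof}
Polynomials are sums of monomials, so it is enough to prove \eqref{CP} for nonzero monomials $P_1,\dots,P_n$, of degrees $d_1,\dots,d_n$. Enlarging the list only strengthens the assertion. After adding initial segments, we may therefore assume that for each $q$ with $d_q>0$ there are an index $q'$ and an element $b_q\in\B$ with
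$$P_q=P_{q'}Xb_q,\qquad d_{q'}=d_q-1 .$$
Let $c$ be the row over $\B$ with $c_q=P_q$ if $d_q=0$ and $c_q=0$ otherwise, and put
$$N=\sum_{q:\,d_q>0}e_{q'q}\otimes b_q,\qquad Z=N+N^*+ic^*c .$$
Then $\Im Z=c^*c\geq0$. Note that if $d_p<d_q$, then $Z_{pq}=N_{pq}$, which equals $b_q$ for $p=q'$ and $0$ otherwise.

Consider the rows of polynomials $v_k=c(XZ)^k$. We claim that
\begin{equation}\label{leading}
(v_k)_q=0\quad\text{if }k<d_q,\qquad\qquad(v_k)_q=P_q\quad\text{if }k=d_q .
\end{equation}
For $k=0$ this is the definition of $c$. If $1\leq k\leq d_q$, then by induction on $k$ we have $(v_{k-1})_p=0$ whenever $d_p\geq d_q$. Hence
$$(v_k)_q=\sum_{p:\,d_p<d_q}(v_{k-1})_pXZ_{pq}=(v_{k-1})_{q'}Xb_q,$$
and \eqref{leading} follows from the induction hypothesis at $q'$.

Replacing the factors $Z$ by $Z^*$ one at a time gives the telescoping sum
$$Z(XZ)^m-Z^*(XZ^*)^m=\sum_{k+l=m}(Z^*X)^k(Z-Z^*)(XZ)^l=2i\sum_{k+l=m}v_k^*v_l .$$
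For small $t>0$, \eqref{real} and \eqref{series} thus yield the convergent power series
\begin{equation}\label{im}
\Im h(tZ)=\frac{h(tZ)-h(tZ^*)}{2i}=\sum_{m\geq0}t^{m+1}\sum_{k+l=m}\mu(v_k^*v_l).
\end{equation}
By \eqref{leading}, its $(p,q)$ entry is $t^{d_p+d_q+1}\bigl(\mu(P_p^*P_q)+O(t)\bigr)$, which is \eqref{formula}. Setting $D_t=\diag(t^{-d_1-1/2},\dots,t^{-d_n-1/2})$, we conclude that
\[
[\mu(P_p^*P_q)]_{p,q=1}^n=\lim_{t\downarrow0}D_t\,\bigl(\Im h(tZ)\bigr)\,D_t\geq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h$ be as in Definition \ref{regular}, bounded by $C$ on $\mathbb{B}_r$, and let $\mu$ be its coefficient map.

If $z\in\mathbb{B}_r$ and $\Im z\geq0$, then $z^*-i\epsilon\in\mathbb{B}_r\cap H^-(\B)$ for small $\epsilon>0$, so $\Im h(z^*-i\epsilon)\leq0$. Letting $\epsilon\downarrow0$ and using \eqref{real}, we get $\Im h(z)\geq0$. By Lemma \ref{key}, $\mu$ satisfies \eqref{CP}.

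Let $b=(iy)^{-1}$, with $y\in\B$ positive and invertible. The normalization says that
$$kh(b/k)=kh(0)+\mu(b)+O(1/k)$$
tends to $b$ as $k\to\infty$. Hence $h(0)=0$ (on every level, by direct sums) and $\mu(b)=b$. These elements $b$ span $\B$, so $\mu$ fixes $\B$ pointwise, and it is a unital bimodule map by Proposition \ref{module}. Since $\mu(1)=1$, estimate \eqref{estimate} gives $C/r\geq1$, and then it gives \eqref{bound} with $M=C/r^2$. Thus $\mu\in\Sigma_0$.

By \eqref{series} and \eqref{neumann}, $g(b)=h(b^{-1})=G_\mu(b)$ for all $b\in H^+(\B)$ with $\|b^{-1}\|$ small. These points form a nonempty open subset of each level of $H^+(\B)$, so $g=G_\mu$ by the identity theorem.
\end{proof}

No normalization was used in Lemma \ref{key}. It therefore also gives the representation near infinity that appears in \cite[Theorem 4.1]{W} and in the appendix of \cite{AW}.

\begin{corollary}
Let $\phi$ be a non-commutative function on $H^+(\B)$ that is regular at infinity and satisfies $\Im\phi\leq0$. Then there are a self-adjoint $\alpha\in\B$ and a linear map $\sigma:\BX\to\B$, satisfying \eqref{CP} and an estimate of the form \eqref{estimate}, such that
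$$\phi(b)=1_n\otimes\alpha+\sum_{k\geq0}\sigma\bigl(b^{-1}(Xb^{-1})^k\bigr)$$
for all $b\in H^+(\B)\cap M_n(\B)$ with $\|b^{-1}\|$ small.
\end{corollary}

\begin{proof}
As in the proof of Theorem \ref{main}, the extension $h$ of $\phi(z^{-1})$ satisfies the hypotheses of Lemma \ref{key}. Let $\sigma$ be its coefficient map and $\alpha$ its value at $0\in\B$.
\end{proof}

\end{document}
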